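\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmx}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Qn}{\mathcal{Q}_n}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title{Disk potential functions for quadrics via ellipses}
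\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's formula for the disk potential of the monotone Gelfand--Zeitlin torus in a quadric hypersurface. In homogeneous coordinates the torus is a tower of ellipses, so its holomorphic disks for the standard complex structure can be found one coordinate at a time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The disk potential of a monotone Lagrangian torus records the holomorphic disks of Maslov index two through a point of the torus. Its critical points detect non-vanishing Floer cohomology, and it serves as a Landau--Ginzburg mirror of the ambient manifold \cite{FOOO09,Aur07}. For a Fano toric manifold, Cho--Oh \cite{CO06} computed it by lifting disks to homogeneous coordinates, where each coordinate becomes a Blaschke product.

The Gelfand--Zeitlin (GZ) torus in the quadric $\Qn\subset\CP^{n+1}$ is an orbit of a torus action which is neither holomorphic nor globally defined. Its potential was found by Kim \cite{Kim23}, by an indirect argument. He passes to a toric degeneration \cite{NNU}, and restricts the possible disk classes using the classification of orbi-disks \cite{CP14} and a toric resolution. One coefficient is left undetermined. He fixes it by comparing critical values, using Sheridan's results on the monotone Fukaya category \cite{She16} and the Lie theoretical mirror of the quadric \cite{PRW16}. More recent approaches use GIT quotients together with a degeneration in stages \cite{Kim26}, or neck stretching \cite{DTVW26}.

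The purpose of this paper is to show that the disks can be listed directly, on the smooth quadric with its standard complex structure. The idea is as follows. Write the quadric as
$$
y_+y_-+x_2^2+\dots+x_{n+1}^2=0 .
$$
The equations of the torus then say that $|y_+|=|y_-|$ and that each $x_j$ lies on an ellipse which depends only on $x_{j+1},\dots,x_{n+1}$. A disk has Maslov index two exactly when $x_2\cdots x_{n+1}$ has a single zero. Once we decide which factor vanishes, the functions $x_{n+1},\dots,x_2$ are determined in turn. It remains to share the zeros of $x_2^2+\dots+x_{n+1}^2$ between $y_+$ and $y_-$. There are two zeros if the vanishing factor is $x_2$, and none otherwise. The same triangular structure gives transversality and the signs.

\begin{thmx}[Theorem~\ref{thm_main} and Corollary~\ref{cor_nondisp}]
For $n\ge2$, the monotone Gelfand--Zeitlin torus fiber in $\Qn$ has disk potential
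$$
W(\mathbf z)=\frac1{z_n}+\frac{z_n}{z_{n-1}}+\dots+\frac{z_3}{z_2}+\frac{z_2}{z_1}+2z_2+z_1z_2 .
$$
Consequently, no Hamiltonian diffeomorphism displaces it.
\end{thmx}

\begin{remark}
\begin{itemize}
\item The theorem is due to Kim \cite[Theorem 4.1]{Kim23}. The contribution here is the proof, which uses no result of \cite{Kim23}.
\item The computation of $W$ needs only the definition of the signed disk count, its independence of choices, and function theory in one variable. The one analytic lemma (Lemma~\ref{lem_RH}) is classical, and we include its proof.
\item The proof gives slightly more. For the standard complex structure, exactly $n+3$ disks of Maslov index two pass through a general point of the torus, and each is regular and counts $+1$.
\end{itemize}
\end{remark}

\section{Preliminaries on quadrics}\label{sec_prelim}

In this section we write the GZ torus and its Hamiltonian flows in homogeneous coordinates. Throughout, $n\ge2$.

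\subsection{The Gelfand--Zeitlin system}

For $x=(x_0,\dots,x_{n+1})=a+ib\in\C^{n+2}$ and $1\le j\le n+1$, put
$$
N_j=\sum_{k=0}^j|x_k|^2,\qquad q_j=\sum_{k=0}^jx_k^2 .
$$
Let $C=\{q_{n+1}=0\}\setminus\{0\}$, so that $\Qn=C/\C^*$. We give $\Qn$ the K\"ahler form obtained by reducing $\sum da_k\wedge db_k$ along $C\cap\{N_{n+1}=2n\}$. On this level $a\perp b$ and $|a|^2=|b|^2=n$. The moment map $A=ab^T-ba^T$ of $\mathrm{SO}(n+2)$ identifies $\Qn$ with the coadjoint orbit of skew-symmetric matrices with eigenvalues $\pm in,0,\dots,0$.

The GZ system $(\Phi_1,\dots,\Phi_n)$ is defined as follows \cite{GS83,Kim23}. The function $\Phi_1$ is the Pfaffian of the leading $2\times2$ block of $A$. For $j\ge2$, the function $\Phi_j$ is the largest modulus of an eigenvalue of the leading $(j+1)\times(j+1)$ block. This is the area of the parallelogram spanned by $(a_0,\dots,a_j)$ and $(b_0,\dots,b_j)$. Hence
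\begin{equation}\label{eq_Phi}
\Phi_1=\im(\bar x_0x_1),\qquad 4\Phi_j^2=N_j^2-|q_j|^2\quad(j\ge1).
\end{equation}
We use these formulas on all of $\C^{n+2}$ and also for $j=n+1$, with $\Phi_j\ge0$ for $j\geq 2$. On $C$ we have $\Phi_{n+1}=N_{n+1}/2$. The fiber in question lies over $(0,1,\dots,n-1)$. It is
$$
L=\tL/S^1,\qquad\text{where}\quad \tL=\{x\in C:\ \Phi_j=j-1\text{ for }1\le j\le n+1\}.
$$

\subsection{A tower of ellipses}

We replace $x_0,x_1$ by the coordinates $y_\pm=x_0\mp ix_1$, which satisfy $y_+y_-=x_0^2+x_1^2$ and $|y_+|^2-|y_-|^2=4\Phi_1$. On $C\cap\{N_{n+1}=2n\}$ we have
\begin{equation}\label{eq_tails}
N_j=2n-\sum_{k>j}|x_k|^2,\qquad q_j=-\sum_{k>j}x_k^2 .
\end{equation}
In the next lemma, $N_j$ and $q_j$ denote the functions of $(x_{j+1},\dots,x_{n+1})$ given by \eqref{eq_tails}. For $2\le j\le n+1$, set
$$
\Gamma_j=\Gamma_j(x_{j+1},\dots,x_{n+1})=\{w\in\C:\ N_j|w|^2-\re(\bar q_jw^2)=2(2j-3)\}.
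$$

\begin{lemma}\label{lem_tower}
The points of $\tL$ are exactly those obtained by
\begin{enumerate}
\item choosing $x_j\in\Gamma_j$ successively for $j=n+1,n,\dots,2$, and then
\item choosing $y_\pm$ with $y_+y_-=q_1$ and $|y_+|=|y_-|$.
\end{enumerate}
At each step of $(1)$ the curve $\Gamma_j$ is an ellipse centered at $0$, and in $(2)$ we have $q_1\ne0$.
\end{lemma}

\begin{proof}
Consider the condition
\begin{equation}\tag{$*_j$}
N_j>0\quad\text{and}\quad N_j^2-|q_j|^2=4(j-1)^2,
\end{equation}
which holds for $j=n+1$. Suppose it holds for some $j\ge2$. Then $N_j>|q_j|$, so $\Gamma_j$ is an ellipse. Since $N_{j-1}=N_j-|x_j|^2$ and $q_{j-1}=q_j-x_j^2$,
$$
N_{j-1}^2-|q_{j-1}|^2=4(j-1)^2-2\bigl(N_j|x_j|^2-\re(\bar q_jx_j^2)\bigr).
$$
Thus the equation in $(*_{j-1})$ is equivalent to $x_j\in\Gamma_j$. If $x_j\in\Gamma_j$, then
$$
(N_j-|q_j|)\,|x_j|^2\le2(2j-3)\le 2(j-1)^2=\tfrac12(N_j^2-|q_j|^2).
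$$
So $|x_j|^2<N_j$, and $N_{j-1}>0$ holds as well. Therefore (1) is equivalent to the equations $N_j^2-|q_j|^2=4(j-1)^2$ for all $j$, and it implies $|q_1|=N_1>0$.

By \eqref{eq_Phi}, every point of $\tL$ satisfies (1) and (2). Conversely, (1) and (2) give $\Phi_1=0$, $x_0^2+x_1^2=q_1$ and $|x_0|^2+|x_1|^2=|q_1|=N_1$. Hence $x\in C$ and $|x|^2=2n$, and $(*_j)$ says that $\Phi_j=j-1$.
\end{proof}

In particular, the arguments of $y_+,x_2,\dots,x_{n+1}$ identify $\tL$ with $T^{n+1}$, and $L$ is an $n$-torus.

\subsection{Hamiltonian flows and winding numbers}

Let $X_j=2i\,\partial\Phi_j/\partial\bar x$ be the Hamiltonian vector field of $\Phi_j$. The flow of $X_1$ is $y_\pm\mapsto e^{\pm it}y_\pm$, with the other coordinates fixed, and it preserves $\tL$. For $j\ge2$, the flow of $X_j$ fixes $x_k$ for $k>j$, and
$$
\dot x_k=T_jx_k\quad(k\le j),\qquad\text{where}\quad T_jw=\frac{i\,(N_jw-q_j\bar w)}{2\Phi_j}.
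$$
Substitution gives $\dot N_j=\dot q_j=0$. The $\R$-linear map $T_j$ satisfies $T_j^2=-1$ and $\im(\bar w\,T_jw)>0$ for $w\neq0$. So the flow applies the same map $\cos t+T_j\sin t\in\mathrm{SL}_2(\R)$ to each of $x_0,\dots,x_j$. In time $2\pi$, this carries any $w\ne0$ once counterclockwise around the origin. The flow preserves the entries $A_{kl}=\im(\bar x_kx_l)$ for $k,l\le j$, and it preserves $N_k,q_k$ for $k\ge j$. Hence it preserves $\tL$.

Along $\tL$ we have $X_1\neq0$, and for $k\ge2$,
\begin{equation}\label{eq_triangular}
dx_k(X_j)=0\quad\text{if }j<k,\qquad dx_k(X_k)=T_kx_k\ne0 .
\end{equation}
So $X_1,\dots,X_{n+1}$ is a frame of $T\tL$. The last field $X_{n+1}=ix$ generates the fibers of $\tL\to L$. The others descend to the Hamiltonian vector fields of the GZ system. They frame $TL$, and thus $L$ is Lagrangian. This frame defines the \emph{standard spin structure} of $L$.

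Let $\vartheta_j$ be an orbit of $X_j$ in $\tL$. For a flat $\C^*$-connection on $L$, let $z_j$ be its holonomy along the image of $\vartheta_j$. In particular $z_{n+1}=1$. For a loop in $\tL$, we write $d_\pm,d_2,\dots,d_{n+1}$ for the winding numbers of $y_\pm,x_2,\dots,x_{n+1}$ about $0$.

\begin{lemma}\label{lem_winding}
The loops $\vartheta_1,\dots,\vartheta_n$ project to a basis of $H_1(L;\Z)$. Every loop $\gamma$ in $\tL$ satisfies $d_++d_-=2d_2$, and the holonomy along its image is
\begin{equation}\label{eq_hol}
z_1^{\,d_+-d_2}\,z_2^{\,d_2}\prod_{k=3}^{n+1}\Bigl(\frac{z_k}{z_{k-1}}\Bigr)^{d_k}.
\end{equation}
If $\gamma$ bounds a disk in $C$, then the image of this disk in $\Qn$ has Maslov index $2\sum_{k\ge2}d_k$ and area $2\pi\sum_{k\ge2}d_k$. In particular, $L$ is monotone.
\end{lemma}

\begin{proof}
Along $\vartheta_1$ we have $d_\pm=\pm1$ and all $d_k=0$. Along $\vartheta_j$ with $j\ge2$, we have $d_k=1$ for $k\le j$ and $d_k=0$ for $k>j$. Since $\Phi_1=0$, we can write $(x_0,x_1)=(w\cos\tau,w\sin\tau)$ with $w\in\C^*$, and then $y_\pm=e^{\mp i\tau}w$. The flow of $X_j$ is $\R$-linear, so it fixes $\tau$ and moves $w$ once around $0$. Thus $d_\pm=1$ along $\vartheta_j$.

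It follows that $\vartheta_1,\dots,\vartheta_{n+1}$ is a basis of $H_1(\tL;\Z)$, and that $\gamma=\sum m_j\vartheta_j$ has
$$
d_k=m_k+\dots+m_{n+1},\qquad d_\pm=d_2\pm m_1 .
$$
This proves the assertions up to \eqref{eq_hol}.

The area of the disk is the integral of $\lambda=\frac12\sum(a_k\,db_k-b_k\,da_k)$ over $\gamma$. Since $\Phi_j$ is homogeneous of degree two, $\lambda(X_j)=\Phi_j=j-1$. So the area is $2\pi\sum(j-1)m_j=2\pi\sum_{k\geq2} d_k$.

The form $\Omega=y_+^{-1}dy_+\wedge dx_2\wedge\dots\wedge dx_{n+1}$ is the Poincar\'e residue of a constant volume form divided by $q_{n+1}$. It therefore extends to a nowhere vanishing form on $C$. By \eqref{eq_triangular},
$$
\Omega(X_1,\dots,X_{n+1})=i\prod_{k\ge2}T_kx_k .
$$
Since $\im(T_kx_k/x_k)>0$, the factor $T_kx_k$ has winding number $d_k$. So the disk has Maslov index $2\sum_{k\geq2} d_k$ in $(C,\tL)$. Passing to $(\Qn,L)$ divides by the trivial line spanned by $X_{n+1}$ and does not change the index. Finally, every disk in $(\Qn,L)$ lifts to $(C,\tL)$, so $L$ is monotone.
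\end{proof}

\section{Disk counts and Riemann--Hilbert problems}

This section recalls how disks are counted and proves the lemma in one variable which produces them. We write $\D$ for the closed unit disk, with coordinate $\zeta$. Unless stated otherwise, holomorphic maps on $\D$ are smooth up to the boundary.

\subsection{Signs}\label{sec_signs}

By a \emph{framed pair} we mean a complex vector bundle $E$ over $\D$ with a Cauchy--Riemann operator, together with a frame of a maximal totally real subbundle of $E|_{\partial\D}$. Let $\dbar_E$ be the operator restricted to sections which have boundary values in the real subbundle and \emph{vanish at $\zeta=1$}. The frame orients the determinant line of $\dbar_E$: one uses it to pinch off a sphere, and takes the complex orientation there \cite[Chapter 8]{FOOO09}, \cite{Cho04}. This orientation varies continuously with the data and is multiplicative under direct sums. We record two consequences.

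\begin{enumerate}
\item[(O1)] The pair $\C$, framed by a function $f$ of winding number zero, is \emph{trivial}. By this we mean that its operator is invertible and its zero-dimensional kernel is positively oriented. Indeed, $f=\rho e^G$ with $\rho>0$ and $G$ holomorphic, which reduces us to the frame $1$.
\item[(O2)] Let $0\to E'\to E\to E''\to0$ be an exact sequence of holomorphic framed pairs, where the frame of $E$ consists of the frame of $E'$ and a lift of the frame of $E''$. Suppose $\dbar_{E'}$ is onto. Then $\dbar_E$ is onto if and only if $\dbar_{E''}$ is, and in that case the three kernels form an exact sequence of oriented spaces. Indeed, $\dbar_E$ is triangular in a smooth splitting compatible with the frames, and we may scale its off-diagonal entry to zero.
\end{enumerate}

For $T\D$ framed by $i\zeta$, the operator is onto. Its kernel is the Lie algebra of the group $\Aut(\D,1)$ of automorphisms fixing $1$.

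\subsection{Disk potentials}

For $p\in L$ and a compatible almost complex structure $J$, let $\mathcal M(p,J)$ be the set of $J$-holomorphic maps $\varphi\colon(\D,\partial\D,1)\to(\Qn,L,p)$ of Maslov index two, modulo $\Aut(\D,1)$. We call $\varphi$ \emph{regular} if $\dbar_{\varphi^*T\Qn}$ is onto. Equivalently, $\varphi$ is Fredholm regular and a regular point of the evaluation map. Its sign $\varepsilon(\varphi)$ is $+1$ if the isomorphism
$$
d\varphi\colon\ker\dbar_{T\D}\to\ker\dbar_{\varphi^*T\Qn}
$$
preserves orientation, and $-1$ otherwise. This is the usual convention, in which the basic disks on a toric fiber count $+1$ \cite{Cho04,CO06}. The \emph{disk potential} is
\begin{equation}\label{eq_defW}
W_L=\sum_{\varphi\in\mathcal M(p,J)}\varepsilon(\varphi)\,\hol(\partial\varphi).
\end{equation}
We use two standard facts about monotone tori.

\begin{enumerate}
\item[(F1)] The sum \eqref{eq_defW} is the same for all $(p,J)$ such that every disk in $\mathcal M(p,J)$ is regular. This is the usual cobordism argument \cite{EP97,She16}. No bubbling occurs, because non-constant disks have Maslov index at least $2$ and non-constant spheres have Chern number at least $n\ge2$.
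\item[(F2)] If $W_L$ has a critical point in $(\C^*)^n$, then the Floer cohomology of $L$ with the corresponding connection is non-zero, and so $L$ is non-displaceable \cite{CO06,Cho08,BC12}.
\end{enumerate}

\subsection{A scalar Riemann--Hilbert problem}

The next lemma is a special case of classical results of Shnirel'man \cite{Shn72} and Forstneri\v c \cite{For88}. The proof below follows the known method of differentiating the boundary condition (see \cite{Weg92}), with a sector estimate in the style of Zygmund. It is not needed for reading the rest of the paper.

\begin{lemma}\label{lem_RH}
Let $\Gamma(\zeta)$, $\zeta\in\partial\D$, be a smooth family of ellipses centered at $0$, and let $c\in\Gamma(1)$. There is exactly one nowhere vanishing holomorphic function $f$ on $\D$ with $f(1)=c$ and $f(\zeta)\in\Gamma(\zeta)$ for all $\zeta\in\partial\D$.
\end{lemma}

\begin{proof}
Write $\Gamma(e^{i\sigma})=\{e^{h(\sigma,\theta)+i\theta}:\theta\in\R\}$ with $h$ smooth and periodic in both variables, and fix an argument $\theta_0$ of $c$. Putting $f=e^g$, we must solve the case $t=1$ of
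\begin{equation}\label{eq_Pt}
\re g=t\,h(\sigma,\im g)\ \text{ on }\partial\D,\qquad\im g(1)=\theta_0 .
\end{equation}
Choose $M>0$ bounding $|h_\sigma|$ and $|h_\theta|$. Put $\alpha=\frac\pi2+\arctan M<\pi$, fix $r$ with $1<r<\pi/\alpha$, and let $\epsilon=1-1/r$.

\emph{The linear problem.} For real functions $a,b\in C^{k,\epsilon}(\partial\D)$, consider the condition
\begin{equation}\label{eq_lin}
\re v-a\im v=b\quad\text{on }\partial\D
\end{equation}
on a holomorphic function $v$. Let $G$ be holomorphic with $\im G=\arctan a$ on $\partial\D$ and $\re G(0)=0$. Then $e^G=\rho(1+ia)$ on $\partial\D$ with $\rho>0$, and \eqref{eq_lin} reads $\re(e^Gv)=\rho b$. Harmonic conjugation is bounded on $C^{k,\epsilon}$ by Privalov's theorem. So \eqref{eq_lin} has solutions of class $C^{k,\epsilon}$, and any two differ by a real multiple of $ie^{-G}$. Since $\re e^{-G(1)}>0$, there is exactly one for each value of $\im v(1)$.

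\emph{Uniqueness.} The difference of two solutions of \eqref{eq_Pt} satisfies \eqref{eq_lin} with $b=0$, where $a$ is an average of $th_\theta$. It also has $\im v(1)=0$, so it vanishes.

\emph{Existence.} At $t=0$ we have the solution $g=i\theta_0$. The linearization of \eqref{eq_Pt} has the form \eqref{eq_lin}. By the implicit function theorem, the set of $t\in[0,1]$ with a solution of class $C^{1,\epsilon}$ is open. To see that it is closed and that the solutions are smooth, it suffices to bound them uniformly in every $C^{k,\epsilon}$.

The function $\psi=i\zeta g'$ has boundary values $\partial_\sigma g$. It satisfies \eqref{eq_lin} with $a=th_\theta(\sigma,\im g)$ and $b=th_\sigma(\sigma,\im g)$. Thus $e^G\psi$ is the holomorphic function vanishing at $0$ whose real part on $\partial\D$ is $\rho b$. So a $C^{k,\epsilon}$ bound on $g$ gives a $C^{k+1,\epsilon}$ bound, and we only need a $C^{0,\epsilon}$ bound. As $g(1)$ is bounded, this follows by H\"older's inequality from a bound on $\psi$ in $L^r(\partial\D)$.

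Write $\psi=\xi+i\eta$ and $\Psi=4M^2-\psi^2$. On $\partial\D$ we have $|\xi|\le M+M|\eta|$. At a boundary point where $\re\Psi\le0$ we have $|\xi|\ge2M$, hence $|\xi|\le2M|\eta|$, hence $-\re\Psi<\xi^2\le M|\im\Psi|$. So $\Psi(\partial\D)$ lies in the sector $|\arg|<\alpha$. By the argument principle and the maximum principle, so does $\Psi(\D)$. The mean value property now gives
$$
\cos\frac{r\alpha}2\int_0^{2\pi}|\Psi|^{r/2}\,d\sigma\le\int_0^{2\pi}\re\Psi^{r/2}\,d\sigma=2\pi(2M)^r .
$$
Since $r\alpha<\pi$ and $|\psi|^2\le|\Psi|+4M^2$, this is the required bound.
\end{proof}

\section{Disk potential functions for quadrics}

\subsection{The main theorem}

We use the standard spin structure and the holonomy variables $z_1,\dots,z_n$ of Section~\ref{sec_prelim}, as in \cite{Kim23}, and recall that $z_{n+1}=1$.

\begin{theorem}\label{thm_main}
For $n\ge2$, the disk potential of the monotone GZ torus $L\subset\Qn$ is
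\begin{equation}\label{eq_main}
W_L=\sum_{j=3}^{n+1}\frac{z_j}{z_{j-1}}+z_2\Bigl(\frac1{z_1}+2+z_1\Bigr).
\end{equation}
\end{theorem}

The disks are listed in Section~\ref{sec_disks}, and the proof is completed in Section~\ref{sec_count}.

\begin{corollary}\label{cor_nondisp}
The torus $L$ is non-displaceable.
\end{corollary}

\begin{proof}
Choose $s$ with $4s^n=1$, and put $z_1=1$ and $z_k=s^{n+1-k}$ for $k\ge2$. At this point $\partial W_L/\partial z_1=0$. Each $z_j/z_{j-1}$ in \eqref{eq_main} equals $1/s$, and so does $z_2(z_1^{-1}+2+z_1)$. For $k\ge2$, the derivative $z_k\,\partial W_L/\partial z_k$ is a difference of two of these quantities, so it vanishes. Now apply (F2).
\end{proof}

\subsection{Relation with other works}

For $n=2$, the potential \eqref{eq_main} goes back to Auroux \cite{Aur07} and Fukaya--Oh--Ohta--Ono \cite{FOOO12}. Kim \cite{Kim26} has extended the formula of \cite{Kim23} to non-monotone fibers, which we do not treat. Diogo--Tonkonog--Vianna--Wu \cite{DTVW26} prove a general formula for the potential of a circle bundle lift of a Lagrangian from a divisor. It applies to the chain $\mathcal Q_2\subset\mathcal Q_3\subset\cdots$ and takes a potential on $\mathcal Q_2$ as input. For $n=3$, the GZ potential is also recovered by wall-crossing in the appendix of \cite{BP26}.

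Two devices used below are borrowed. Lifting a disk to homogeneous coordinates comes from Cho--Oh \cite{CO06}. Counting lifts to a conic bundle by distributing Blaschke factors comes from Auroux \cite{Aur07} and Abouzaid--Auroux--Katzarkov \cite{AAK16}. GZ fibers were described as iterated bundles by Cho--Kim \cite{CK20}. The new point is that the tower of Lemma~\ref{lem_tower} is triangular in \emph{holomorphic} coordinates. Because of this, the two devices apply to the GZ torus itself, with no deformation of the torus or of the quadric.

\section{Holomorphic disks of Maslov index two}\label{sec_disks}

Let $J_0$ be the standard complex structure of $\Qn$. Fix a point $\tp\in\tL$ with $q_2(\tp)\ne0$, and let $p$ be its image in $L$. This is a generic condition, because $q_2=q_3-x_3^2$ and $x_3$ is free to move along $\Gamma_3$.

Every holomorphic $\varphi\colon(\D,\partial\D,1)\to(\Qn,L,p)$ has a unique holomorphic lift
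$$
\widetilde\varphi=(y_+,y_-,x_2,\dots,x_{n+1})\colon(\D,\partial\D,1)\to(C,\tL,\tp).
$$
Indeed, holomorphic $\C^*$-bundles over $\D$ are trivial, so a holomorphic lift to $C$ exists, and the others are its multiples by functions $e^G$. The boundary condition $|\widetilde\varphi|^2=2n$ determines $\re G$, and the value at $1$ determines the remaining constant.

\begin{proposition}\label{prop_disks}
The set $\mathcal M(p,J_0)$ consists of
\begin{enumerate}
\item one disk with holonomy $z_j/z_{j-1}$ for each $j=3,\dots,n+1$, and
\item four disks with holonomies $z_2/z_1,\ z_2,\ z_2,\ z_1z_2$.
\end{enumerate}
Put $j=2$ in case $(2)$. For each of these disks, $x_k$ is constant for $k>j$, the function $x_j$ maps $\D$ conformally onto the region bounded by $\Gamma_j$, and $y_+,y_-$ have no common zero.
\end{proposition}

\begin{proof}
The winding number $d_k$ of $\partial\widetilde\varphi$ is the number of zeros of $x_k$. By Lemma~\ref{lem_winding}, the Maslov index is two exactly when one of $x_2,\dots,x_{n+1}$, say $x_j$, has a single simple zero and the others have none. The group $\Aut(\D,1)$ acts simply transitively on the interior of $\D$, so we fix the parametrization by putting this zero at $\zeta=0$. Thus $x_k=\zeta^{\delta_{jk}}f_k$ with $f_k$ nowhere zero.

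\emph{The coordinates $x_k$.} Condition (1) of Lemma~\ref{lem_tower} and the point constraint read
$$
f_k(\zeta)\in\zeta^{-\delta_{jk}}\,\Gamma_k\bigl(x_{k+1}(\zeta),\dots,x_{n+1}(\zeta)\bigr)\quad(\zeta\in\partial\D),\qquad f_k(1)=x_k(\tp).
$$
Apply Lemma~\ref{lem_RH} for $k=n+1,n,\dots,2$ in turn. For each $j$ we obtain exactly one solution $(x_2,\dots,x_{n+1})$. By uniqueness, $x_k$ is constant for $k>j$. So $x_j$ maps $\partial\D$ to a fixed ellipse with degree one, and by the argument principle it is a conformal map onto the region inside. By Schwarz reflection, $x_j'\neq0$ on $\partial\D$ as well.

\emph{The coordinates $y_\pm$.} The holomorphic function $q=-(x_2^2+\dots+x_{n+1}^2)$ has no zero on $\partial\D$, by Lemma~\ref{lem_tower}. The boundary loop of $(x_2,\dots,x_{n+1})$ lifts to a loop in $\tL$, for instance with $y_+=|q|^{1/2}$ and $y_-=q/y_+$. By Lemma~\ref{lem_winding}, $q$ therefore has $d_++d_-=2d_2$ zeros. So it has none if $j\ge3$ and two if $j=2$. In the second case $q=q_2(\tp)-x_2^2$ with $q_2(\tp)\neq0$ and $x_2'\ne0$, so both zeros are simple.

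It remains to solve $y_+y_-=q$ on $\D$ with $|y_+|=|y_-|$ on $\partial\D$. Let $S$ be a subset of the zeros of $q$. Let $B_+$ and $B_-$ be Blaschke products with zeros at $S$ and at the remaining zeros of $q$ respectively, and write $q=B_+B_-e^{2H}$. The factorizations in which $y_+$ has zero set $S$ are
$$
y_\pm=B_\pm\,e^{H\pm G},\qquad G\text{ holomorphic}.
$$
The boundary condition says that $G$ is an imaginary constant, and the value $y_+(\tp)$ determines $e^G$. So each subset $S$ gives exactly one solution. The functions $y_\pm$ have no common zero, and in particular the solution maps into $C$.

For this solution $d_+=|S|$. By \eqref{eq_hol}, its holonomy is $z_j/z_{j-1}$ if $j\ge3$, and $z_1^{|S|-1}z_2$ if $j=2$.
\end{proof}

\section{Computing counting invariants}\label{sec_count}

\begin{proposition}\label{prop_sign}
Every disk $\varphi\in\mathcal M(p,J_0)$ is regular and has sign $+1$.
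\end{proposition}

\begin{proof}
Let $j$ be as in Proposition~\ref{prop_disks}, and let $E=\widetilde\varphi^*TC$, framed by $X_1,\dots,X_{n+1}$. It is given by the equation $y_-dy_++y_+dy_-+2\sum_{k\geq2} x_k\,dx_k=0$. Since $y_\pm$ have no common zero, $(dx_2,\dots,dx_{n+1})$ maps each fiber of $E$ onto $\C^n$. Hence
$$
E_k=\{dx_{k+1}=\dots=dx_{n+1}=0\}\subset E\qquad(1\le k\le n+1)
$$
is a flag of holomorphic subbundles. By \eqref{eq_triangular}, $E_k$ is framed by $X_1,\dots,X_k$.

The line bundle $E_1$ is trivial, because its frame $X_1=(iy_+,-iy_-,0,\dots,0)$ extends to a nowhere vanishing holomorphic section. For $k\ge2$, the form $dx_k$ identifies $E_k/E_{k-1}$ with $\C$ framed by $T_kx_k$, which has winding number $d_k=\delta_{jk}$. By (O1), this quotient is trivial for $k\ne j$.

Since $x_k$ is constant for $k>j$, the map $d\widetilde\varphi$ sends $T\D$ into $E_j$. The induced map $T\D\to E_j/E_{j-1}$ is multiplication by $x_j'$, so it is an isomorphism. It sends the frame $i\zeta$ to a positive multiple of $T_jx_j$, as both are counterclockwise tangent vectors of $\Gamma_j$.

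Applying (O2) along the flag, we find that $\dbar_E$ is onto and that $d\widetilde\varphi\colon\ker\dbar_{T\D}\to\ker\dbar_E$ is an orientation preserving isomorphism. Finally, $\varphi^*T\Qn$, framed by $X_1,\dots,X_n$, is the quotient of $E$ by the trivial pair spanned by the holomorphic section $X_{n+1}=i\widetilde\varphi$. One more application of (O2) gives the same two conclusions for $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_sign} and (F1), we may evaluate \eqref{eq_defW} at $(p,J_0)$, and all signs are $+1$. The holonomies listed in Proposition~\ref{prop_disks} add up to \eqref{eq_main}.
\end{proof}

\section{Final remarks}

The coefficient $2$, which is obtained from mirror symmetry in \cite{Kim23}, has a simple description in these coordinates. Since $N_2^2-|q_2|^2=4$, the ellipse $\Gamma_2$ has squared semi-axes $\frac12(N_2\pm|q_2|)$ and foci $\pm\sqrt{q_2}$. When $x_2$ sweeps out the inside of $\Gamma_2$, the conic $y_+y_-=q_2-x_2^2$ becomes singular exactly at the two foci. At each focus the disk must pass through one of the two branches $y_+=0$ and $y_-=0$. These two independent choices give
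$$
\frac{z_2}{z_1}(1+z_1)^2=\frac{z_2}{z_1}+2z_2+z_1z_2 .
$$

\end{document}
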